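# Compactification of SL(3,ℂ)-Character Varieties of Surfaces via the Goldman Form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kim's theorem that relative $\operatorname{SL}(3,\mathbb C)$-character varieties of punctured surfaces have log Calabi–Yau compactifications whose dual complex is a homotopy sphere. The log Calabi–Yau property holds because the Goldman form and its inverse are both logarithmic at infinity. The sphere comes from the classical invariants of three flags.

## 1. Introduction

Fix a surface $\Sigma=\Sigma_{g,m}$ of genus $g$ with $m\ge1$ punctures and $\kappa=2g-2+m>0$. Let $G=\operatorname{SL}(n,\mathbb C)$ with $n\geq 3$. Our main interest is $n=3$. A $G$-local system on $\Sigma$ is a solution of

$$[\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g]\,\gamma_1\cdots\gamma_m=1 \tag{1}$$

up to conjugation. Let $A$ be the ring of invariant regular functions on the solutions, and $A^{\rm rel}$ the quotient obtained by prescribing the characteristic polynomial of each $\gamma_j$. The *relative character variety* is $X=\operatorname{Spec}A^{\rm rel}$. Put $d=(2g-2)(n^2-1)+m(n^2-n)$.

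### Main Results

We reprove the three main theorems of Kim [Ki].

**Theorem A.** *For all choices of characteristic polynomials, $X$ has a normal projective compactification $Z$ whose reduced boundary $\Delta=Z\setminus X$ is a divisor with $K_Z+\Delta\sim0$. The pair $(Z,\Delta)$ is log canonical.*

The proof treats each component of $X$ separately. For $n=3$ there is exactly one, by the next theorem. As in [Ki], the dual complex $\mathbb D(\Delta)$ is the nerve of the irreducible components of $\Delta$.

**Theorem B** (weak geometric P=W). *Let $n=3$. Then $X$ is irreducible of dimension $d$, and the pair in Theorem A can be chosen with $\mathbb D(\Delta)$ homotopy equivalent to $S^{d-1}$.*

Here is the idea of Theorem A. Compactify $X$ by the degree in matrix entries, and write the Goldman form $\omega$ as a matrix in a basis of logarithmic forms along a boundary divisor. This matrix is regular, because $\omega$ is a sum of terms $d\log f\wedge d\log f'$. Its inverse is regular, because the Poisson bracket does not raise degrees. So its determinant is a unit, and $\omega^{d/2}$ has exactly a simple pole.

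### Counting webs

For Theorem B we degenerate $A$ to the algebra of a monoid $\Lambda$. Its *essential* elements index a basis of $A^{\rm rel}$.

**Theorem C.** *Let $n=3$. For every positive integral grading of $\Lambda$, the generating function $h(t)$ of the essential elements is rational, and $h(t)=h(t^{-1})$.*

This covers the Hilbert series of our filtration, and also Kim's series counting essential nonelliptic $3$-webs (Remark 4.5).

### Some remarks on earlier proofs

The statements above are known.

1. In rank two, Whang [Wh] proved the log Calabi–Yau property, Farajzadeh-Tehrani–Frohman [FF] found the sphere, and Argüz–Bousseau [ArB] proved log canonicity.
2. Kim [Ki] treats rank three using the web basis of the skein algebra, the quantum trace, an analysis of web resolutions, and Gorenstein rings.
3. Su [Su] has two constructions for reductive groups. The first uses Lusztig's canonical bases and yields Theorem A and a spherical fan. The second uses a Poisson filtration. It assumes generic eigenvalues, and controls the poles through mixed Hodge theory, nonabelian Hodge theory and a period on a Hitchin fiber.

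Su's second construction is the closest to ours, and the Poisson filtration by matrix coefficients is due to him. We replace its Hodge theory by a short cocycle computation (Proposition 2.4), which needs no genericity. The link between the Goldman form and $K_2$ is known from Fock–Goncharov [FG]. Related logarithmic expressions appear in [BK] and [HS].

The monoid $\Lambda$ is the monoid of glued Berenstein–Zelevinsky triangles used by Manon [Ma] and Lawton–Manon [LM]. We derive the degeneration directly from one $3\times3$ determinant. The passage from $\Lambda$ to the sphere follows the ideas of [Ki] and [Su]. The normality proof is a shortened form of the dimension count in [Wh] and [Ki].

### Outline of the paper

Sections 2 and 3 prove Theorem A, with normality deferred to Appendix A. Section 4 proves Theorems B and C. Section 5 gives an example.

## 2. Character varieties and the Goldman form

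### 2.1. Graph connections

Take the trivalent graph dual to an ideal triangulation of $\Sigma$. Let $V$ be its set of $2\kappa$ vertices and $H$ its set of half-edges. For $h\in H$, let $\bar h$ be the other half of its edge. Let $h^+$ and $h^-$ be the next and previous half-edges around its vertex.

Let $P$ be the coordinate ring of
$$\{(M_h)\in G^H: M_{\bar h}=M_h^{-1}\}.$$
The group $G^H$ acts by $M_h\mapsto k_hM_hk_{\bar h}^{-1}$. It contains the gauge group $G^V$, embedded diagonally at each vertex. Since $\Sigma$ retracts onto the graph, $A=P^{G^V}$.

Choose a basis $(e_a)$ of $\mathfrak{sl}_n$ orthonormal for the trace form, and let $e_a^h$ be the derivation given by $e_a$ in the factor $h$. Number the half-edges at each vertex in cyclic order. On any algebra with a rational $G^H$-action, put

$$\{f,f'\}=\sum_{v\in V}\ \sum_{h<h'\text{ at }v}\ \sum_a\bigl(e_a^hf\cdot e_a^{h'}f'-e_a^{h'}f\cdot e_a^hf'\bigr). \tag{2}$$

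This operation is a derivation in each argument and commutes with $G^V$.

### 2.2. The Goldman form

Call a matrix *regular* if it is conjugate to a companion matrix. Let $X^\circ\subset X$ be the open set of irreducible local systems with all $\gamma_j$ regular. Appendix A proves the following.

**Proposition 2.1.** *The scheme $X$ is normal of pure dimension $d$. The open set $X^\circ$ is smooth, and its complement has codimension at least two.*

On $X^\circ$ we can write $\gamma_j=\mu_jJ_j\mu_j^{-1}$, where $J_j\in G$ is a fixed companion matrix and $\mu_j\in G$. Then (1) becomes a relation $w_1\cdots w_l=1$ in the letters $\alpha_i^{\pm1},\beta_i^{\pm1},\mu_j^{\pm1},J_j$. For matrix-valued functions $a,b$, put
$$\eta(a,b)=\operatorname{tr}(a^{-1}da\wedge db\,b^{-1}).$$

We quote the two standard descriptions of the Atiyah–Bott–Goldman symplectic structure.

**Theorem 2.2.** *There is an algebraic symplectic form $\omega$ on $X^\circ$ with the following properties, up to nonzero constant factors.*

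1. *Its pullback to the variety of irreducible solutions $(\alpha_i,\beta_i,\mu_j)$ is $\sum_{k=2}^{l}\eta(w_1\cdots w_{k-1},w_k)$.*
2. *Its Poisson bracket on restrictions of functions in $A$ is given by (2).*

Part 1 is the fusion formula of [AMM, §§3, 6, 9]. See also [GHJW], and [Bo, §2] for complex groups. Part 2 is the formula of Fock–Rosly [FR]. The two descriptions are compared in [AKM, §10] and [LS].

By Proposition 2.1, $A^{\rm rel}=\mathcal O(X^\circ)$. So $A^{\rm rel}$ has a Poisson bracket, and $A\to A^{\rm rel}$ preserves brackets.

### 2.3. Logarithmic poles

Let $D$ be a prime divisor on a normal variety of dimension $d$, with local ring $\mathcal O_D$ at its generic point. The forms $d\log f$, for nonzero rational functions $f$, generate a free $\mathcal O_D$-module $\Omega^1(\log D)$ of rank $d$. By the residue sequence and Nakayama's lemma,

$$d\log\tau,\ df_2,\ \dots,\ df_d \tag{3}$$

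is a basis whenever $\tau\neq0$ vanishes on $D$ and $f_2,\dots,f_d\in\mathcal O_D$ restrict to algebraically independent functions on $D$.

We use the following form of the fact that $K_2$ of a field is generated by symbols.

**Theorem 2.3** (Steinberg; [Mi, §§5, 8, 9]). *For a field $K$, the kernel of the universal central extension of $\operatorname{SL}(K)=\bigcup_N\operatorname{SL}(N,K)$ is generated by commutators of lifts of diagonal matrices. Hence a central extension of $\operatorname{SL}(K)$ splits if the lifts of diagonal matrices commute.*

**Proposition 2.4.** *Let $D$ be a prime divisor on a normal variety birational to a component $Y$ of $X$. Then $\omega\in\bigwedge^2\Omega^1(\log D)$.*

*Proof.* Let $K$ be an algebraic closure of $\mathbb C(Y)$. Let $\mathcal L\subset\Omega^2_{K/\mathbb C}$ be the $\mathbb C$-span of the forms $d\log f\wedge d\log f'$. We first show that $\omega\in\mathcal L$.

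The Leibniz rule and the cyclicity of the trace give
$$\eta(a,b)+\eta(ab,c)=\eta(a,bc)+\eta(b,c),\qquad \eta(a,a^{-1})=0.$$
So the rule
$$(a,x)(b,y)=(ab,\ x+y+\eta(a,b))$$
defines a central extension of $\operatorname{SL}(K)$ by $\Omega^2_{K/\mathbb C}/\mathcal L$. The lift $\hat a=(a,0)$ respects inverses. For diagonal $a,b$ we have $\eta(a,b)\in\mathcal L$, so Theorem 2.3 gives a splitting $\sigma$.

Lift the generic point of $Y$ to a solution $(\alpha_i,\beta_i,\mu_j)$ over $K$. With $\omega$ normalized as in Theorem 2.2(1),
$$\hat w_1\cdots\hat w_l=(1,\omega).$$
Replacing every $\hat w_k$ by $\sigma(w_k)$ does not change this product, for two reasons.

- Each of $\alpha_i,\beta_i,\mu_j$ occurs once with each exponent, so the central corrections cancel.
- The cocycle $\eta$ vanishes on constant matrices. Thus $a\mapsto\hat a$ and $\sigma$ are two splittings over the perfect group $\operatorname{SL}(n,\mathbb C)$. They therefore agree, and $\hat J_j=\sigma(J_j)$.

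The product thus equals $\sigma(w_1\cdots w_l)=\sigma(1)$, so $\omega\in\mathcal L$.

This expression for $\omega$ is defined over a finite extension $K'$ of $\mathbb C(Y)$. Let $D'$ be a prime divisor above $D$ on the normalization in $K'$. A basis (3) for $D$ is also one for $D'$. The coefficients of $\omega$ in this basis lie in $\mathcal O_{D'}\cap\mathbb C(Y)=\mathcal O_D$. ∎

## 3. Log-CY compactification

### 3.1. Poisson filtrations

**Definition 3.1.** An exhaustive multiplicative filtration $\mathbb C=F_0\subset F_1\subset\cdots$ of $A$ or $A^{\rm rel}$ is **Poisson** if its Rees algebra $\bigoplus_iF_it^i$ is finitely generated and $\{F_i,F_j\}\subset F_{i+j}$.

The image in $A^{\rm rel}$ of a Poisson filtration of $A$ is again Poisson. Let $P_i\subset P$ consist of the polynomials of degree at most $i$ in the entries of the $M_h$, and put $A_i=A\cap P_i$.

**Lemma 3.2.** *The filtration $(A_i)$ is Poisson.*

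*Proof.* Its Rees algebra is the ring of $G^V$-invariants of the finitely generated algebra $\bigoplus_i P_it^i$, so it is finitely generated by Hilbert's theorem. The group $G^H$ acts linearly on the matrix entries. Hence each $e_a^h$ preserves $P_i$, and (2) gives $\{A_i,A_j\}\subset A_{i+j}$. ∎

### 3.2. The boundary divisor

**Proposition 3.3.** *Let $R$ be the Rees algebra of a Poisson filtration of $A^{\rm rel}$. Then the normalization $Z$ of $\operatorname{Proj}R$ satisfies the conclusions of Theorem A.*

*Proof.* The set $t\ne0$ in $\operatorname{Proj}R$ is $X$, and it is dense because $t$ is a nonzerodivisor. Since $X$ is normal, it is also a dense open subset of $Z$.

For $e\geq1$ and $f\in F_e$, the chart $ft^e\ne0$ has coordinate ring $C=\bigcup_kf^{-k}F_{ke}$. In this chart the boundary is the zero set of $\tau=1/f$. So $\Delta$ has pure codimension one in $Z$. For $a\in F_{ke}$ and $b\in F_{le}$,

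$$\Bigl\{\frac a{f^k},\frac b{f^l}\Bigr\}=\frac{f\{a,b\}-l\,b\{a,f\}-k\,a\{f,b\}}{f^{k+l+1}}\in C,\qquad \frac1\tau\Bigl\{\tau,\frac a{f^k}\Bigr\}=-\frac{\{f,a\}}{f^{k+1}}\in C. \tag{4}$$

Let $D$ be a component of $\Delta$ whose generic point lies over this chart. Normalization is finite, so we can choose the basis (3) with this $\tau$ and with $f_2,\dots,f_d\in C$. Let $W$ be the matrix of $\omega$ in this basis.

By Proposition 2.4, $W$ has entries in $\mathcal O_D$. Up to sign, $W^{-1}$ is the matrix of the Poisson bivector, whose entries are $\{f_i,f_j\}$ and $\pm\{\tau,f_i\}/\tau$. These lie in $\mathcal O_D$ by (4). Hence $\det W$ is a unit, and
$$\omega^{d/2}=(\text{unit})\cdot d\log\tau\wedge df_2\wedge\dots\wedge df_d$$
has a simple pole along $D$.

The form $\omega^{d/2}$ has no zeros or poles on $X^\circ$, and $X\setminus X^\circ$ contains no divisor. Therefore $\operatorname{div}(\omega^{d/2})=-\Delta$, that is, $K_Z+\Delta\sim0$.

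The discrepancy of a divisor $E$ over $(Z,\Delta)$ is now $\operatorname{ord}_E(\omega^{d/2})$. This is at least $-1$ by Proposition 2.4, so the pair is log canonical. ∎

*Proof of Theorem A.* Apply Proposition 3.3 to the image in $A^{\rm rel}$ of the filtration in Lemma 3.2. ∎

## 4. Toric degeneration and the dual complex

From now on $n=3$. We construct a Poisson filtration whose boundary is a union of toric varieties.

### 4.1. Invariants of three flags

Give each half-edge a column vector $u_h$ and a row vector $\varphi_h$ of three variables each. Put
$$S=\mathbb C[u_h,\varphi_h:h\in H]/(\varphi_hu_h:h\in H).$$
The group $G^H$ acts by $u_h\mapsto k_hu_h$ and $\varphi_h\mapsto\varphi_hk_h^{-1}$. This action preserves the *multidegree*, the list of degrees in all the $u_h$ and $\varphi_h$.

Call a multidegree **balanced** if the degree in $u_h$ equals the degree in $\varphi_{\bar h}$ for every $h$. Let $S_0\subset S$ be the balanced part, graded by the total degree $\ell$ in the $u_h$.

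**Lemma 4.1.** *Sending $u_h\varphi_{\bar h}$ to $M_h$ defines a $G^H$-equivariant surjection of graded algebras $\psi:S_0\to\bigoplus_iP_i/P_{i-1}$.*

*Proof.* The balanced polynomials form a tensor product of Segre rings. They are generated by the entries of the matrices $U_h=u_h\varphi_{\bar h}$, with the $2\times2$ minors of each $U_h$ as defining relations.

A balanced monomial multiple of $\varphi_hu_h$ must contain an entry of $u_{\bar h}$ and an entry of $\varphi_{\bar h}$. So the only further relations in $S_0$ are $U_{\bar h}U_h=0$.

All these quadratic relations hold for the $M_h$ modulo $P_1$. Indeed, the $2\times 2$ minors of $M_h$ are entries of $M_{\bar h}$ up to sign, and $M_{\bar h}M_h=1$. ∎

By reductivity, $\psi$ restricts to a surjection $S_0^{G^V}\to\bigoplus_i A_i/A_{i-1}$. It respects the bracket (2).

By the first fundamental theorem [We], the $\operatorname{SL}_3$-invariants of vectors and covectors are generated by pairings and determinants. So $S^{G^V}$ is generated by
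$$x_h=\varphi_hu_{h^+},\qquad y_h=\varphi_{h^+}u_h,\qquad z_v=\det(u_h)_{h\text{ at }v},\qquad z'_v=\det(\varphi_h)_{h\text{ at }v}.$$
The $3\times3$ matrix $(\varphi_hu_{h'})$ at $v$ has zero diagonal. Its determinant gives

$$z_vz'_v=\prod_{h\text{ at }v}y_h+\prod_{h\text{ at }v}x_h. \tag{5}$$

Define the **type** $(a_h,b_h,c_h)_{h\in H}\in\mathbb Z_{\geq0}^{3H}$ of a formal monomial in these generators as follows. For $h$ at $v$:

- $a_h$ is the exponent of $x_h$;
- $b_h$ is the sum of the exponents of $y_h$ and $z_v$;
- $c_h$ is the sum of the exponents of $y_h$ and $z_v'$.

The types are exactly the nonnegative integer vectors in the subspace $\widetilde L\subset\mathbb R^{3H}$ where $b_h-c_h$ depends only on the vertex of $h$. This subspace has dimension $7|V|$. Each type $\lambda$ belongs to a unique monomial $\xi_\lambda$ with no factor $z_vz_v'$.

A monomial has degree $a_{h^-}+b_h$ in $u_h$ and degree $a_h+c_{h^-}$ in $\varphi_h$. If these $6|V|$ linear forms vanish at a vector of $\widetilde L$, then $b_h-c_h=a_{h^+}-a_{h^-}$ is constant around each vertex with sum zero, so it is zero. Their common kernel is therefore spanned by the vectors $\delta_v$, where $\delta_v$ has $(a_h,b_h,c_h)=(1,-1,-1)$ for $h$ at $v$ and is zero elsewhere. In particular, the $6|V|$ forms are independent.

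Let $L\subset\widetilde L$ be the subspace cut out by the $3|V|$ balancing conditions. Then $\dim L=4|V|=8\kappa=\dim A$. The monoid of balanced types is
$$\Lambda=L\cap\mathbb Z_{\geq0}^{3H}.$$
Note that $\ell=\sum_h(a_h+b_h)$ is positive on $\Lambda\setminus\{0\}$, and put $s=\sum_hb_h$. Write $\nu\prec\lambda$ if $(\ell(\nu),s(\nu))$ is lexicographically smaller than $(\ell(\lambda),s(\lambda))$. Write $\nu\preceq\lambda$ if $\nu\prec\lambda$ or $\nu=\lambda$. Adding $\delta_v$ preserves $\ell$ and lowers $s$.

**Lemma 4.2.** *Let $\lambda,\lambda'\in\Lambda$.*

1. *Any monomial of type $\lambda$ equals $\xi_\lambda$ plus a linear combination of $\xi_\nu$ with $\nu\prec\lambda$.*
2. *The bracket $\{\xi_\lambda,\xi_{\lambda'}\}$ is a linear combination of $\xi_\nu$ with $\nu\preceq\lambda+\lambda'$.*

*Proof.* For part 1, remove the factors $z_vz_v'$ using (5). The first term preserves the type, and the second adds $\delta_v$.

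For part 2, let $\xi,\xi'$ be two of the generators. The invariant $\{\xi,\xi'\}$ has the multidegree of $\xi\xi'$. So it is a combination of monomials of types $\operatorname{type}(\xi\xi')+\sum_v n_v\delta_v$. The type of $\xi\xi'$ has some $a_h=0$ at every vertex, which forces all $n_v\ge0$. Now apply the Leibniz rule and part 1. ∎

### 4.2. Peripheral and essential types

The punctures correspond to the cycles $H_1,\dots,H_m$ of the permutation $h\mapsto\overline{h^+}$ of $H$. Up to conjugation and inversion, the monodromy of a cycle $H_j=(h_1,\dots,h_k)$ is $M_{\bar h_1}\cdots M_{\bar h_k}$. Let $q_j$ be its trace and $q_{m+j}$ the trace of its inverse. Then
$$A^{\rm rel}=A/(q_1-r_1,\dots,q_{2m}-r_{2m})$$
for some constants $r_j$.

Substituting $u_h\varphi_{\bar h}$ for $M_h$ shows that the classes of $q_j$ and $q_{m+j}$ in $A_k/A_{k-1}$ are
$$\psi\Bigl(\prod_{h\in H_j}x_h\Bigr)\qquad\text{and}\qquad\psi\Bigl(\prod_{h\in H_j}y_h\Bigr).$$
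Let $p_j,p_{m+j}\in\Lambda$ be the types of these monomials. They are the indicator vectors of the **blocks** of coordinates $\{a_h:h\in H_j\}$ and $\{b_h,c_h:h\in H_j\}$. The $2m$ blocks partition the coordinates, so $\sum_j p_j=\mathbf 1=(1,\dots,1)$.

Call a vector of $L$ **essential** if its minimum on each block is zero. Subtracting these minima writes each $\lambda\in L$ uniquely as

$$\lambda=\lambda^{\rm ess}+\sum_{j=1}^{2m}n_jp_j \tag{6}$$

with $\lambda^{\rm ess}$ essential. If $\lambda\in\Lambda$, then $\lambda^{\rm ess}\in\Lambda$ and $n_j\in\mathbb Z_{\geq0}$.

### 4.3. Toric degeneration

Write $T^\lambda$ for the monomials of $\mathbb C[\Lambda]$. We merge $\ell$ and $s$ into one weight by a standard device (compare [Ca]).

**Proposition 4.3.** *For large $N$, grade $\Lambda$ by $|\lambda|=N\ell(\lambda)+s(\lambda)$. Then $A$ has a Poisson filtration such that*
$$\operatorname{gr}A\simeq\mathbb C[\Lambda],\qquad \operatorname{gr}A^{\rm rel}\simeq\mathbb C[\Lambda]/(T^{p_1},\dots,T^{p_{2m}}).$$

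*Proof.* By Gordan's lemma, we can extend $p_1,\dots,p_{2m}$ to a finite list $\lambda_1,\lambda_2,\dots$ of nonzero generators of $\Lambda$. Extend $q_1,\dots,q_{2m}$ to a list of lifts $q_i\in A_{\ell(\lambda_i)}$ of $\psi(\xi_{\lambda_i})$. Give $q_i$ the weight $\lambda_i$. For each $\lambda\in\Lambda$, fix a monomial $f_\lambda$ in the $q_i$ of weight $\lambda$.

By Lemma 4.2(1), any monomial in the $q_i$ of weight $\lambda$ has class $\psi(\xi_\lambda+\text{terms}\prec\lambda)$ in $A_{\ell(\lambda)}/A_{\ell(\lambda)-1}$. The surjectivity of $\psi$, Lemma 4.2 and induction on $(\ell,s)$ now give:

- (i) the $f_\lambda$ span $A$;
- (ii) two monomials in the $q_i$ of the same weight $\lambda$ differ by a combination of $f_\nu$ with $\nu\prec\lambda$;
- (iii) $\{q_i,q_j\}$ is a combination of $f_\nu$ with $\nu\preceq\lambda_i+\lambda_j$.

Choose finitely many binomials generating the relations among the $T^{\lambda_i}$. Fix an expansion (ii) for each binomial and an expansion (iii) for each pair $i,j$. Only finitely many inequalities $\nu\prec\lambda$ occur in these expansions. Take $N$ so large that $|\nu|<|\lambda|$ for all of them.

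Let $F_k$ be the span of the monomials in the $q_i$ whose weight $\lambda$ satisfies $|\lambda|\le k$. The Rees algebra is generated by $t$ and the $q_it^{|\lambda_i|}$. The filtration is exhaustive by (i), and Poisson by (iii) and the Leibniz rule.

By (ii), $T^{\lambda_i}\mapsto q_i$ defines a surjection $\mathbb C[\Lambda]\to\operatorname{gr}A$. The target is the quotient by $t$ of the Rees algebra, a domain of dimension $\dim A+1$. So it has dimension $\dim A=\dim L$. The source is a domain of dimension at most $\dim L$. Hence the surjection is an isomorphism.

By (6), the products $f_\lambda\prod_j(q_j-r_j)^{n_j}$ with $\lambda$ essential and $|\lambda+\sum_j n_jp_j|\le k$ therefore form a basis of $F_k$. As $k$ varies, those with some $n_j>0$ span the kernel of $A\to A^{\rm rel}$. This gives the second isomorphism. ∎

### 4.4. Weak geometric P=W conjecture

*Proof of Theorem B.* Let $R$ be the Rees algebra of $A^{\rm rel}$ for the filtration of Proposition 4.3.

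For each set $I$ consisting of one coordinate from every block, let $C_I$ be the face of the rational cone $L\cap\mathbb R_{\ge0}^{3H}$ on which these coordinates vanish. The essential vectors form the union of the $C_I$. So $(T^{p_1},\dots,T^{p_{2m}})$ is the intersection of the prime ideals $(T^\lambda:\lambda\notin C_I)$. Thus $R/tR=\operatorname{gr}A^{\rm rel}$ is nonzero and reduced.

A nonconstant idempotent of $A^{\rm rel}$ would have a leading term of square zero in $R/tR$. So $X$ is connected. By Proposition 2.1 it is irreducible of dimension $d$.

The ring $R[1/t]=A^{\rm rel}[t^{\pm1}]$ is normal. If $f\in R$ and $f/t^k$ is integral over $R$ with $k\ge1$, then a power of $f$ lies in $tR$, so $f\in tR$. By induction on $k$, $R$ is normal. Proposition 3.3 therefore applies to $Z=\operatorname{Proj}R$ itself, and $\Delta=\operatorname{Proj}R/tR$.

The components of $\Delta$ are the toric varieties $\operatorname{Proj}\mathbb C[\Lambda\cap C_I]$ for the maximal cones $C_I$. Several of them meet exactly when their cones share a nonzero vector. Slice the cones by the hyperplane where the coordinates sum to $1$. The slices are convex polytopes, so the nerve theorem gives
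$$\mathbb D(\Delta)\simeq\Bigl(\bigcup_IC_I\setminus\{0\}\Bigr)\Big/\,\mathbb R_{>0}.$$

By (6), the linear projection
$$\bigcup_IC_I\longrightarrow L/\langle p_1,\dots,p_{2m}\rangle$$
is a homeomorphism, with inverse $\lambda\mapsto\lambda^{\rm ess}$. It commutes with positive scaling, and its target is a vector space of dimension $8\kappa-2m=d$. Hence $\mathbb D(\Delta)\simeq S^{d-1}$. ∎

**Remark 4.4.** The Gorenstein property in [Ki] also follows, although we did not need it. The interior of $\Lambda$ is $\mathbf 1+\Lambda$, so $\mathbb C[\Lambda]$ is Gorenstein with $a$-invariant $-|\mathbf 1|$ [BH, Theorem 6.3.5]. By (6), the $T^{p_j}$ form a regular sequence of total degree $|\mathbf 1|$. So $R$ is Gorenstein with $a$-invariant $-1$ [BH, Corollary 3.6.14].

### 4.5. The Hilbert series

*Proof of Theorem C.* Let $\deg:\Lambda\to\mathbb Z$ be additive and positive away from $0$, and put $E(t)=\sum_{\lambda\in\Lambda}t^{\deg\lambda}$.

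The monoid $\Lambda$ consists of the nonnegative integer solutions of a homogeneous linear system that has a strictly positive solution. In this situation, Stanley's reciprocity theorem [St, §4.5] says that $E$ is rational and that $(-1)^{\dim L}E(t^{-1})$ is the generating function of the strictly positive solutions. These form $\mathbf 1+\Lambda$, and $\dim L$ is even. So $E(t^{-1})=t^{\deg\mathbf 1}E(t)$.

By (6),
$$h(t)=E(t)\prod_{j=1}^{2m}\bigl(1-t^{\deg p_j}\bigr).$$
Replacing $t$ by $t^{-1}$ multiplies the product by $t^{-\deg\mathbf 1}$, because $\sum_j p_j=\mathbf 1$. Hence $h(t^{-1})=h(t)$. ∎

**Remark 4.5.** Read $x_h$ and $y_h$ as right and left turns in a triangle, and $z_v^k$ and $(z'_v)^k$ as honeycombs of degree $\pm k$. The balanced monomials $\xi_\lambda$ are then the compatible local pictures that classify nonelliptic $3$-webs [DS]. The Douglas–Sun coordinates are linear in the type, and the $p_j$ are the peripheral loops. So Theorem C includes all the series of [Ki, Theorem C].

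## 5. Example

Let $\Sigma=\Sigma_{0,3}$ and $n=3$, so that $d=2$. Use the planar theta graph, with vertices $v,w$. The essential monomials $\xi_\lambda$ are the products $\xi^i\zeta^j$ with $i,j\geq 0$ and
$$\xi\in\{z_vz'_w,\ z'_vz_w\},\qquad \zeta\in\Bigl\{\prod_{h\text{ at }v}x_h\prod_{h\text{ at }w}y_h,\ \ \prod_{h\text{ at }v}y_h\prod_{h\text{ at }w}x_h\Bigr\}.$$
These four generators correspond to the theta webs and commutator webs of [Ki]. There are four maximal cones, so $\Delta$ is a cycle of four rational curves and $\mathbb D(\Delta)$ is a circle.

## Appendix A. Singularities of the relative character variety

**Lemma A.1.** *Fix conjugacy classes $O_1,\dots,O_m\subset\operatorname{GL}(k,\mathbb C)$ and values of all $\det\alpha_i$ and $\det\beta_i$. The scheme of irreducible solutions of (1) with $\gamma_j\in O_j$, modulo conjugation, is empty or smooth of dimension $(2g-2)(k^2-1)+\sum_j\dim O_j$.*

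*Proof.* Write the left side of (1) as $\pi_1\cdots\pi_{g+m}$, where each factor is a commutator or a $\gamma_j$. If solutions exist, this product takes values in $\operatorname{SL}(k,\mathbb C)$. After right translation, its differential has image
$$\sum_i\operatorname{Ad}(\pi_1\cdots\pi_{i-1})W_i\subset\mathfrak{sl}_k,$$
where $W_i$ is the corresponding image for $\pi_i$.

For a factor $\gamma$ we have $W_i=\operatorname{im}(1-\operatorname{Ad}\gamma)$. For a factor $[\alpha,\beta]$ we have
$$W_i=\operatorname{im}(1-\operatorname{Ad}\beta')+\operatorname{im}(1-\operatorname{Ad}\alpha'),\qquad \beta'=\alpha\beta\alpha^{-1},\quad\alpha'=\beta'\alpha^{-1}\beta'^{-1},$$
and $\alpha',\beta'$ generate the same group as $\alpha,\beta$. In both cases, the orthogonal complement of $W_i$ for the trace form is the centralizer of the matrices in that factor.

By induction on $i$, an element of $\mathfrak{sl}_k$ orthogonal to the whole image commutes with every matrix of the solution. It is zero by Schur's lemma. So the product map is a submersion at irreducible solutions. On irreducible tuples the quotient map is a principal $\operatorname{PGL}_k$-bundle, by Luna's slice theorem. The lemma follows. ∎

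*Proof of Proposition 2.1.* Put
$$d_k=(2g-2)(k^2-1)+m(k^2-k)=\kappa k^2-mk+2-2g,$$
so that $d=d_n$. A given characteristic polynomial of degree $k$ belongs to finitely many conjugacy classes. The regular class has dimension $k^2-k$. The others have smaller dimension, hence at most $k^2-k-2$, since all these dimensions are even.

The characteristic polynomial map is a submersion along the regular class, because companion matrices give a section. So Lemma A.1 shows that $X^\circ$ is smooth of dimension $d$. It also shows that the remaining irreducible points of $X$ form a set of dimension at most $d-2$.

Every other point is a direct sum of $r\ge2$ irreducible local systems, of ranks $n_1,\dots,n_r$. Their boundary classes range over a finite set. Their determinants on the handles range over a torus of dimension $2g(r-1)$. By Lemma A.1, these points form a set of dimension at most
$$\sum_id_{n_i}+2g(r-1)=d-2\kappa\sum_{i<j}n_in_j+2(r-1).$$
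Since $n\ge3$, we have $\sum_{i<j}n_in_j\ge r$, so this is at most $d-2$.

By the Hochster–Roberts theorem, $A$ is a Cohen–Macaulay domain. Its dimension is $\kappa(n^2-1)=d+m(n-1)$. The scheme $X$ is cut out by $m(n-1)$ equations and has dimension at most $d$, so it is Cohen–Macaulay of pure dimension $d$. It is smooth in codimension one, and hence normal by Serre's criterion. ∎
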